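\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf b}
\newcommand{\col}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
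\title[Cyclotomic oriented Brauer--Clifford supercategories]{Irreducible characters of cyclotomic oriented Brauer--Clifford supercategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mixed Schur--Weyl--Sergeev duality for cyclotomic oriented Brauer--Clifford supercategories of even level with arbitrary complex parameters. It identifies their supermodules, in each bounded degree, with a subquotient of parabolic category $\cO$ for $\fq(n)$. As a consequence, we express the irreducible characters of all complex cyclotomic walled Brauer--Clifford superalgebras, and their decomposition numbers in even level, through Verma multiplicities for $\fq(n)$.
\end{abstract}
\maketitle

\section{Introduction}
The basis theorem for cyclotomic oriented Brauer--Clifford supercategories was proved by Gao, Rui, Song and Su \cite{GRSS2} and by Brundan, Comes and Kujawa \cite{BCK}. A basis is the first step towards the representation theory of these supercategories, and their relation to the queer Lie superalgebra $\fq(n)$ is the main reason for studying them. The aim of this paper is to turn that relation into a duality valid for all parameters, and to use it to describe the simple supermodules.

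We work over $\C$ unless another ring is indicated. Morphism spaces contain both even and odd morphisms, and simple supermodules are counted up to parity shift.

\subsection{The affine oriented Brauer--Clifford supercategory}
Let $\cA$ be the strict monoidal supercategory generated by objects $\up,\dn$, even morphisms
\[
\cup:1\to\up\dn,\qquad \cap:\dn\up\to1,\qquad s:\up\up\to\up\up,\qquad x:\up\to\up,
\]
and an odd morphism $c:\up\to\up$, with the following relations \cite{BCK}. The crossing $s$ satisfies the symmetric group relations, and $\cup,\cap$ satisfy the zigzag relations. The sideways crossing
\[
\sigma=(\cap\otimes1\otimes1)(1\otimes s\otimes1)(1\otimes1\otimes\cup):\dn\up\to\up\dn
\]
is invertible, and a closed loop carrying one $c$ is zero. Finally,
\[
c^2=1,\quad xc=-cx,\quad s(c\otimes1)=(1\otimes c)s,\quad (x\otimes1)s-s(1\otimes x)=1-c\otimes c.
\]
We call $x$, and its mate $\bar x:\dn\to\dn$, a dot. The counterclockwise bubble with $j$ dots is denoted by $\Delta_j$. It vanishes for even $j$, and $\End_{\cA}(1)=\C[\Delta_1,\Delta_3,\dots]$.

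Objects of $\cA$ are words $\sa$ in $\up,\dn$. We write $|\sa|$ for the length of $\sa$, and $\sa^*$ for the word obtained by reversing both the order and the arrows. Strands are numbered from the right, and $x_j$ is the dot on the $j$th strand.

\subsection{Cyclotomic quotients and their bases}
Let $f,g$ be monic polynomials of the same degree $\ell$, both even or both odd. Define $\delta_j$ by
\begin{equation}\label{delta}
g(t)/f(t)=1+\sum_{j\ge1}\delta_jt^{-j-1}.
\end{equation}
Let $\cC(f,g)$ be the quotient of $\cA$ by the left tensor ideal generated by $f(x)$ and all $\Delta_j-\delta_j$. Its \emph{level} is $\ell$. If $f(x)=0$ and the bubbles are scalars $\delta_j$, then closing up $x^jf(x)$ shows that \eqref{delta} holds for a unique polynomial $g$. So this notation covers every specialization of the bubbles. The definition also makes sense over a commutative $\C$-algebra. We use the following result over such algebras, with $f$ a product of factors $t$ and $t^2-u$.

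\begin{Theorem}[{\cite[Theorem 3.12, Lemma 4.4]{GRSS2}, \cite{BCK}}]\label{basis}
Suppose there is an oriented Brauer diagram $\sa\to\sd$, with $k$ strands. Then $\Hom_{\cC(f,g)}(\sa,\sd)$ is free of rank $(2\ell)^kk!$. A basis is given by the normally ordered bubble-free diagrams with fewer than $\ell$ dots and at most one $c$ on each strand. If there is no such diagram, the morphism space is zero. Moreover $g(\bar x)=0$.
\end{Theorem}

In particular $\End(\up^k)$ is the cyclotomic Sergeev superalgebra $Y_k^f$, which does not depend on $g$. The superalgebra $BC_{r,s}(f,g)=\End(\dn^s\up^r)$ is the cyclotomic walled Brauer--Clifford superalgebra of \cite{GRSS1}; see \cite[Theorem 4.6]{GRSS2}.

For $R\ge1$, let $\cC(f,g)_{\le R}$ be the full subcategory on words of length at most $R$, and put
\[
A_R(f,g)=\bigoplus_{|\sa|,|\sd|\le R}\Hom(\sa,\sd).
\]
An eigenvalue of $x_j^2$ is called a \emph{color}. For $\gamma\in\C^{|\sa|}$, let $1_{\sa,\gamma}\in\End(\sa)$ be the idempotent of the simultaneous generalized $\gamma$-eigenspace of the $x_j^2$. The \emph{character} of a right $A_R(f,g)$-supermodule $N$ is the collection of numbers $\dim N1_{\sa,\gamma}$.

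\subsection{The duality and the character formula}
Put $\col z=z(z+1)=\col{-1-z}$. Any $f,g$ of even degree $2m>0$ can be written as
\begin{equation}\label{fg}
f=\prod_{i=1}^m(t^2-\col{\alpha_i}),\qquad g=\prod_{i=1}^m(t^2-\col{\beta_i}),\qquad \alpha_i,\ -1-\beta_i\notin\tfrac12\Z_{\ge0}.
\end{equation}
Choose positive even integers $n_1,\dots,n_{2m}$ with sum $n$. Let $\fp$ be the standard parabolic subalgebra of $\fq(n)$ with Levi factor $\fl=\bigoplus_i\fq(n_i)$. Let $\lambda$ be the weight whose blocks are
\begin{equation}\label{lambda}
\lambda^{(i)}=(\beta_i+n_i,\dots,\beta_i+2,\beta_i+1),\qquad
\lambda^{(m+i)}=(\alpha_i,\alpha_i-1,\dots,\alpha_i-n_{m+i}+1)
\end{equation}
for $1\le i\le m$. Let $M\in\cO^\fp$ be the parabolic Verma supermodule of highest weight $\lambda$.

The letters $\up,\dn$ act on $\cO^\fp$ by tensoring with the natural supermodule and with its dual. Let $\sa_JM$ be the summand of $\sa M$ on which all colors belong to
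\[
J=\{\col{\alpha_i+d},\col{\beta_i+d}: 1\le i\le m,\ d\in\Z,\ |d|\le3R\},
\]
and put $X=\bigoplus_{|\sa|\le R}\sa_JM$.

Write the character of the simple highest weight supermodule $L(\mu)$ as
\[
\ch L(\mu)=\sum_\nu a_{\mu\nu}\,\xi_\nu,\qquad
\xi_\nu=e^\nu\prod_{i<j}\frac{1+e^{\varepsilon_j-\varepsilon_i}}{1-e^{\varepsilon_j-\varepsilon_i}}.
\]
Here $\xi_\nu$ is the Verma character divided by the dimension of its highest weight space. Give the edge between weights $\kappa$ and $\kappa+\varepsilon_i$ the color $\col{\kappa_i}$. Let $W_{\sa,\gamma}(\nu)$ count the walks from $\lambda$ to $\nu$ whose $j$th step has color $\gamma_j$ and adds or subtracts some $\varepsilon_i$, according as the $j$th letter of $\sa$ is $\up$ or $\dn$.

\begin{Theorem}\label{main}
Fix $f,g$ as in \eqref{fg}, and $R\ge1$. The following hold for all even $n_1,\dots,n_{2m}>3R+1$ outside the zero set of a nonzero polynomial.
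\begin{enumerate}
\item There is a fully faithful superfunctor $\Phi:\cC(f,g)_{\le R}\to\cO^\fp$ which sends $\sa$ to $\sa_JM$ and dots to dots. In particular, $\End(X)\cong A_R(f,g)$.
\item $X$ is projective in a Serre subcategory $\cS$ of $\cO^\fp$. The nonzero supermodules $D(\mu)=\Hom(X,L(\mu))$, for $L(\mu)\in\cS$, are pairwise non-isomorphic and are all the simple $A_R(f,g)$-supermodules.
\item For $L(\mu)\in\cS$, $|\sa|=k\le R$ and $\gamma\in J^k$,
\[
\dim D(\mu)1_{\sa,\gamma}=2^{k-n/2}\sum_\nu a_{\mu\nu}\,W_{\sa,\gamma}(\nu).
\]
For all other $\gamma$ the idempotent $1_{\sa,\gamma}$ is zero.
\end{enumerate}
\end{Theorem}

No genericity is imposed on $f$ or $g$. Their roots may be repeated, shared or zero. In Section 4 we deduce that the decomposition numbers of $BC_{r,s}(f,g)$ are multiplicities in parabolically induced supermodules. When the parameters lie in one coset of $\Z$ outside $\frac12\Z$, they are explicit Kazhdan--Lusztig values. Every simple supermodule of odd level is inflated to one of even level, so part (3) also gives its character.

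The theorem has limits. For integer and half-integer weights, the numbers $a_{\mu\nu}$ have no general closed formula in the literature; see \cite[Remark 5.11]{CKW}. In those cases we reduce the problem to $\fq(n)$ and do not give such a formula. We also do not treat positive characteristic.

The use of parabolic category $\cO$ for cyclotomic algebras goes back to Brundan and Kleshchev \cite{BK}. A higher level mixed Schur--Weyl--Sergeev duality, in a $W$-superalgebra form, was anticipated in \cite[\S1.5]{BCK}. Level two was related to $\fq(n)$ in \cite{GRSS1}. The superfunctors of \cite{GRSS2} exist in every level, but only for special values of the bubbles, and they are used there only for faithfulness. Our closest model is the work of Rui and Song \cite{RS} on cyclotomic Brauer algebras, which also reaches arbitrary parameters through an idempotent truncation. For cyclotomic oriented Brauer categories, see \cite{GRS,BSW}. The colored superfunctors are those of \cite{Br,BD,BS}, and the use of Zariski density is borrowed from \cite{GRSS2}.

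The difficulty is that a large Levi factor forces $f$ and $g$ to have extra roots. We remove them by deforming to a point where the extra roots of $f$ and $g$ cancel. This gives a Dipper--Mathas type statement (cf.\ \cite{DM}) whose proof rests on the flatness in Theorem~\ref{basis}.

Section 2 studies the action on parabolic Verma supermodules. Section 3 removes the extra roots and proves Theorem~\ref{main}. Section 4 treats the superalgebras $BC_{r,s}(f,g)$.

\section{Mixed tensor products with parabolic Verma supermodules}
Let $\fg=\fq(n)$, with natural supermodule $V$ and basis
\[
e_{ij}=E_{i,j}+E_{-i,-j},\qquad e'_{ij}=E_{i,-j}+E_{-i,j}.
\]
Put $\bar e_{ij}=E_{i,j}-E_{-i,-j}$ and $\bar e'_{ij}=E_{i,-j}-E_{-i,j}$. By \cite{BCK} (see \cite[Theorem 2.1]{GRSS2}), $\cA$ acts on $\fg$-supermodules with $\up$ acting as $F=V\otimes-$ and $\dn$ as $E=V^*\otimes-$. The crossing is the flip, $c$ acts on $V$ alone, and $x$ acts, up to sign, as
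\[
\Omega=\sum_{i,j}\bigl(\bar e_{ij}\otimes e_{ji}-\bar e'_{ij}\otimes e'_{ji}\bigr).
\]
The bubbles act as central elements of $U(\fg)$. Evaluation at a supermodule $N$ is denoted by $\Psi_N$.

Let $\cO$ consist of the finitely generated supermodules which are semisimple over the even Cartan subalgebra and locally finite over the standard Borel subalgebra. Let $\cO^\fp$ consist of those which are locally finite over $\fp$. Write $Z(\nu)$ for the Verma supermodule and $u(\nu)$ for its highest weight space. If $n$ is even and no entry of $\nu$ is zero, then $u(\nu)$ is the simple supermodule of a nondegenerate Clifford superalgebra. It then has dimension $2^{n/2}$ and only scalar endomorphisms.

We use three standard facts; see \cite{Pe} and \cite[Chapter 2]{CW}.
\begin{itemize}
\item Central elements act on $Z(\nu)$ by polynomials in $\nu$, and the resulting algebra is generated by the odd power sums of the entries.
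\item $L(\nu)$ is finite dimensional exactly when, for each $j$, either $\nu_j-\nu_{j+1}\in\Z_{>0}$ or $\nu_j=\nu_{j+1}=0$.
\item If $L(\nu)$ is finite dimensional and $\nu_i+\nu_j\ne0$ for all $i,j$, then $\ch L(\nu)=\dim u(\nu)\sum_{w\in S_n}\sgn(w)\xi_{w\nu}$. Moreover, the weights with the same central character as $\nu$ are its permutations.
\end{itemize}

The first lemma is the calculation of \cite[Lemma 3.2]{BD}, for an arbitrary parabolic subalgebra.

\begin{Lemma}\label{filt}
Let $\fp$ be a standard parabolic subalgebra with Levi factor $\fl=\bigoplus_{i=1}^b\fq(n_i)$, and write $V=V_1\oplus\dots\oplus V_b$ accordingly. For an $\fl$-supermodule $N$, the supermodule $V\otimes\Ind_\fp^\fg N$ has an $x$-stable filtration with sections $\Ind_\fp^\fg(V_i\otimes N)$, the section $i=1$ being a submodule. On the $i$th section, $x$ is induced from the dot for $\fq(n_i)$.
\end{Lemma}
\begin{proof}
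The $i$th term is generated by $(V_1\oplus\dots\oplus V_i)\otimes N$. Let $v\in V_i$ and $y\in N$. In $\Omega(v\otimes y)$ only the pairs $(j,k)$ with $k$ in block $i$ contribute. If $j$ is in a later block, then $e_{kj}$ and $e'_{kj}$ kill $y$. If $j$ is in an earlier block, the contribution is congruent, modulo the previous term of the filtration, to
\[
-(e_{kj}\bar e_{jk}+e'_{kj}\bar e'_{jk})v\otimes y=0.
\]
The remaining pairs give the dot for $\fq(n_i)$.
\end{proof}

For $\fq(1)$ one has $\Omega^2=1\otimes(e_{11}^2+e_{11})$. Therefore $x^2$ acts as $\col{\nu_j}$ on the $j$th section of $V\otimes Z(\nu)$.

Let $F_\gamma$ and $E_\gamma$ be the generalized $\gamma$-eigenspaces of $x^2$ and $\bar x^2$ on $\cO$. Passing from $\nu$ to $\nu+\varepsilon_j$ raises the power sum $\sum_i\nu_i^3$ by $3\col{\nu_j}+1$. Hence $F_\gamma$ is the component of $F$ which raises the generalized eigenvalue of the corresponding central element by $3\gamma+1$. Since $\bar x$ is the mate of $x$, the superfunctor $E_\gamma$ is the component of $E$ which lowers it by the same amount. Thus $E_\gamma$ and $F_\gamma$ are exact and biadjoint. On characters they act by
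\begin{equation}\label{EF}
F_\gamma\xi_\nu=2\sum_{j:\,\col{\nu_j}=\gamma}\xi_{\nu+\varepsilon_j},\qquad
E_\gamma\xi_\nu=2\sum_{j:\,\col{\nu_j-1}=\gamma}\xi_{\nu-\varepsilon_j}.
\end{equation}

Now let $n_1,\dots,n_b$ be positive even integers, and let $\lambda$ have blocks
\[
\lambda^{(i)}=(l_i,l_i-1,\dots,l_i-n_i+1).
\]
Call $\lambda$ \emph{admissible} if no two entries of a block, equal or not, have sum zero. The weight \eqref{lambda} is admissible. For admissible $\lambda$, let $M$ be induced from the simple $\fl$-supermodule of highest weight $\lambda$. Let $W_\fl$ be the Weyl group of $\fl$ and put
\[
\chi_\nu=\sum_{w\in W_\fl}\sgn(w)\xi_{w\nu}.
\]
Then $\ch M=2^{n/2}\chi_\lambda$.

The formulas \eqref{EF} also hold with $\chi$ in place of $\xi$, and $\chi_\nu=0$ if a block of $\nu$ has a repeated entry. This gives the following rule, valid for $T$ steps from $\lambda$ when all $n_i>T+1$.

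\medskip\noindent\textbf{Box rule.}
The weights which occur are obtained by adding a partition $\rho^{(i)}$ to the top rows of each block, and subtracting a partition $\eta^{(i)}$ from its bottom rows, read upwards. A box of content $d$ has color $\col{l_i+d}$ in $\rho^{(i)}$ and color $\col{l_i-n_i-d}$ in $\eta^{(i)}$. The operator $F_\gamma$ adds a box of color $\gamma$ to some $\rho^{(i)}$ or removes one from some $\eta^{(i)}$. The operator $E_\gamma$ does the reverse. Each move has coefficient $2$.
\medskip

\begin{Lemma}\label{cyc}
For admissible $\lambda$, the superfunctor $\Psi_M$ factors through $\cC(f,g)$, where
\[
f=\prod_{i=1}^b(t^2-\col{l_i}),\qquad g=\prod_{i=1}^b(t^2-\col{l_i-n_i}).
\]
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{filt} to the Borel subalgebra of $\fq(n_i)$. For $j\ge2$, the weight $\lambda^{(i)}+\varepsilon_j$ has two equal nonzero adjacent entries. So the $j$th section of $V_i\otimes Z(\lambda^{(i)})$ has no nonzero finite dimensional quotient. Consequently $V_i\otimes L(\lambda^{(i)})$ is a quotient of the first section, and $x^2=\col{l_i}$ on it. Lemma~\ref{filt} for $\fp$ now gives $f(x)=0$ on $FM$.

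The bubbles act on $M$ by polynomials in $l_1,\dots,l_b$. Hence $\Psi_M$ factors through $\cC(f,g')$, where the coefficients of $g'$ are polynomials in the $l_i$. For generic $l_i$, the $b$ numbers $\col{l_i-n_i}$ are distinct, and by \eqref{EF} they are eigenvalues of $\bar x^2$ on $EM$. Since $g'(\bar x)=0$, we get $g'=g$ generically, and hence always.
\end{proof}

\begin{Lemma}\label{top}
Let $\lambda$ be admissible, and suppose that $N\in\cO^\fp$ has no weight $>\lambda$. Then $\Hom(M,N)$ is the space of homomorphisms $u(\lambda)\to N_\lambda$ over the Cartan subalgebra. Its dimension is $2^{-n/2}$ times the coefficient of $\xi_\lambda$ in $\ch N$.
\end{Lemma}
\begin{proof}
A map $u(\lambda)\to N_\lambda$ extends to $Z(\lambda)$. The image of $u(\lambda)$ generates a finite dimensional $\fl$-supermodule. By the third fact above, all its composition factors have highest weight $\lambda$, so it is simple or zero. The map therefore factors through $M$. The Clifford supermodule $N_\lambda$ is semisimple. Its dimension is the coefficient of $\xi_\lambda$, since no $\xi_\nu$ with $\nu>\lambda$ can occur in $\ch N$.
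\end{proof}

To prove faithfulness, we use the form $\tau_g:Y_k^f\to\End_{\cC(f,g)}(1)=\C$ obtained by closing all strands on the left.

\begin{Prop}\label{form}
Fix an even polynomial $f$ of degree $\ell>0$. The Gram determinant of the pairing $(y,y')\mapsto\tau_g(yy')$ on $Y_k^f$ is a nonzero polynomial in the coefficients of $g$. If it does not vanish at $g$, and $\Psi_N$ factors through $\cC(f,g)$ with $N\neq0$, then $\Psi_N$ is injective on all morphism spaces with $k$ strands.
\end{Prop}
\begin{proof}
Take $g=t^\ell+\theta$. By \eqref{delta}, every $\delta_j$ has degree at most one in $\theta$. It is constant for $j<\ell-1$, and $\delta_{\ell-1}=\theta+\text{const}$. Give $\Delta_j$ degree $j+1$. A monomial in bubbles of degree $D$ then specializes to a polynomial of degree at most $D/\ell$ in $\theta$.

Consider a basis element of $Y_k^f$ with underlying permutation $w$ and $d$ dots. Its closure has $\operatorname{cyc}(w)$ loops, one for each cycle of $w$. Moving a dot through a crossing produces terms with one dot fewer and at most one loop more. So the closure, computed in $\cA$, has degree at most $d+\operatorname{cyc}(w)$ in the bubbles.

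This bound reaches $\ell k$ only if $w=1$ and every strand has $\ell-1$ dots. In that case the closure consists of concentric loops. When we separate them, the error terms merge loops and have smaller degree. The main term is $\pm\Delta_{\ell-1}^k$ if no strand carries $c$. Otherwise it is zero, since $\End_\cA(1)$ is even. Therefore
\[
\tau_g=\pm\theta^k\tau_0+\text{lower powers of }\theta,
\]
where $\tau_0$ is the coefficient of $(x_1\cdots x_k)^{\ell-1}$.

Filter $Y_k^f$ by the number of dots. The associated graded superalgebra is the wreath product of $\C\langle x,c\rangle/(x^\ell,\,c^2-1,\,xc+cx)$ with $S_k$. On it, $\tau_0$ pairs basis elements of complementary degrees by a monomial matrix. Hence $\tau_0$ is nondegenerate on $Y_k^f$, which proves the first claim.

The kernel of $\Psi_N$ is a left tensor ideal which does not contain the identity of the unit object. Its intersection with $Y_k^f$ thus lies in the radical of the pairing, and is zero. Finally, adjunctions and invertible crossings give bijections
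\begin{equation}\label{bend}
\Hom(\sa,\sd)\cong\Hom(1,\sa^*\sd)\cong\Hom(1,\dn^k\up^k)\cong\End(\up^k).
\end{equation}
These use only composition and tensoring on the left, so they preserve the kernel.
\end{proof}

\begin{Cor}\label{dense}
Fix $T$ and $b$. For $y,z\in\C^b$, put $f_y=\prod_i(t^2-\col{y_i})$.
\begin{enumerate}
\item The points $(y,z)=((l_i),(l_i-n_i))$ such that $\lambda$ is admissible, all $n_i>2T+1$, and $\Psi_M$ is faithful on $\cC(f_y,f_z)_{\le T}$, are Zariski dense in $\C^{2b}$.
\item For all $y,z$, every color on a word of length at most $T$ in $\cC(f_y,f_z)$ is of the form $\col{y_i+d}$ or $\col{z_i+d}$, with $d\in\Z$ and $|d|\le T$.
\end{enumerate}
\end{Cor}
\begin{proof}
The points satisfying the first two conditions in (1) are dense. The Gram determinants for $k\le T$ are nonzero polynomials in $(y,z)$, so (1) follows from Proposition~\ref{form}.

Let $P(t)$ be the product of the factors $t-\gamma$ over the colors listed in (2). At the points in (1), $P(x_j^2)$ is nilpotent, by faithfulness and the box rule. Its nilpotency index is bounded by the rank of $\End(\sa)$. By Theorem~\ref{basis} over $\C[y,z]$, the vanishing of that power is a system of polynomial equations in $(y,z)$. It therefore holds everywhere.
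\end{proof}

\section{Proof of Theorem~\ref{main}}
For $(\alpha,\beta,w,w')\in\C^{4m}$ put
\[
f=f_\alpha,\quad g=f_\beta,\quad h=f_w,\quad h'=f_{w'},\quad \widetilde\cC=\cC(fh,gh').
\]
Let $J_T$ be the set of colors $\col{\alpha_i+d},\col{\beta_i+d}$ with $|d|\le T$. Define $K_T$ in the same way from $w,w'$. Call the point \emph{$T$-separated} if $J_T\cap K_T=\emptyset$. These points form an irreducible affine open set $U_T$.

By Corollary~\ref{dense}(2), each $x_j^2$ on a word $\sa$ of length at most $T$ is killed by a product of two polynomials which are comaximal over $\C[U_T]$. Their roots lie in $J_T$ and in $K_T$ respectively. So there is an idempotent $e_\sa$, defined over $\C[U_T]$, which projects onto the part where all colors lie in $J_T$. These idempotents do not change when $T$ is increased. Let $\cD_{\le T}$ be the supercategory with the same words as objects and with
\[
\Hom_{\cD}(\sa,\sd)=e_\sd\Hom_{\widetilde\cC}(\sa,\sd)e_\sa.
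\]
By Theorem~\ref{basis}, the dimension of this space is constant on $U_T$.

For the weight \eqref{lambda}, Lemma~\ref{cyc} shows that $\Psi_M$ factors through $\widetilde\cC$, with
\begin{equation}\label{ww}
w_i=\beta_i+n_i,\qquad w'_i=\alpha_i-n_{m+i}.
\end{equation}
Suppose this point is $T$-separated and all $n_i>T+1$. Then, for $T$ steps, the moves with colors in $J_T$ are exactly those which affect
\[
\rho=(\rho^{(m+1)},\dots,\rho^{(2m)})\quad\text{and}\quad\eta=(\eta^{(1)},\dots,\eta^{(m)}).
\]
We identify the pair $(\rho,\eta)$ of $m$-multipartitions with the corresponding weight, and call $|\rho|+|\eta|$ its \emph{size}.

\begin{Lemma}\label{nohigher}
No weight occurring in $\chi_{(\rho,\eta)}$ is $>\lambda$.
\end{Lemma}
\begin{proof}
All weights of $\chi_\nu$ are at most $\nu=(\rho,\eta)$. Suppose $\nu\ge\lambda$. The sum of the entries of $\nu-\lambda$ over the first $m$ blocks is $-|\eta|$, so $\eta$ is empty. The sum of all entries is zero, so $\rho$ is empty too. Thus $\nu=\lambda$.
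\end{proof}

\begin{Lemma}\label{count}
Suppose that \eqref{lambda} is admissible, that \eqref{ww} is $2T$-separated, and that all $n_i>2T+1$. Let $M_\sa$ be the image of $e_\sa$ on $\sa M$. For $|\sa|,|\sd|\le T$,
\[
\dim\Hom(M_\sa,M_\sd)=\dim\Hom_{\cC(f,g)}(\sa,\sd).
\]
\end{Lemma}
\begin{proof}
By adjunction, the left side is $\dim\Hom(M,M_{\sa^*\sd})$. By Lemmas~\ref{top} and~\ref{nohigher}, this is the coefficient of $\chi_\lambda$ in the result of applying the word $\sa^*\sd$, with colors in $J_{2T}$, to $\chi_\lambda$.

Let $U_\rho,D_\rho,U_\eta,D_\eta$ be the operators which add or remove a box in all possible ways. By the box rule, $\up$ acts as $2(U_\rho+D_\eta)$ and $\dn$ acts as $2(D_\rho+U_\eta)$. These two operators commute, because $[D_\rho,U_\rho]=[D_\eta,U_\eta]=m$.

The coefficient is zero unless $\sa^*\sd$ has the same number $k$ of letters of each kind. In that case it is $4^k$ times the coefficient of $\emptyset$ in $D_\rho^kU_\rho^k\emptyset$, which gives $(4m)^kk!$. Now compare with Theorem~\ref{basis}, where $\ell=2m$.
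\end{proof}

\begin{Cor}\label{bound}
At every point of $U_T$, and for $|\sa|,|\sd|\le T$, we have
\[
\dim\Hom_\cD(\sa,\sd)\le\dim\Hom_{\cC(f,g)}(\sa,\sd).
\]
\end{Cor}
\begin{proof}
Both sides are constant on $U_T$. By Corollary~\ref{dense}(1), some point of $U_{2T}$ has the form \eqref{ww}, satisfies the hypotheses of Lemma~\ref{count}, and makes $\Psi_M$ faithful on $\widetilde\cC_{\le T}$. The inequality holds at that point.
\end{proof}

The next result removes the extra roots.

\begin{Prop}\label{remove}
Fix $\alpha,\beta$ and $T$. For all $(w,w')$ in a nonempty Zariski open set, there is an isomorphism
\[
\Theta:\cC(f,g)_{\le T}\longrightarrow\cD_{\le T}
\]
which fixes words. It sends each dot, each $c$ and each upward crossing to its truncation by $e_\sa$. Within the length bound, it carries tensoring on the left by $\up$ or $\dn$ to tensoring on the left followed by truncation.
\end{Prop}
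\begin{proof}
Choose a point $o$ with $w=w'$ and $w_i\pm\alpha_j,\ w_i\pm\beta_j\notin\Z$ for all $i,j$. It is $T'$-separated for every $T'$. Let $B$ be the local ring of $\C[w,w']$ at $o$. The idempotents $e_\sa$ exist over $B$ for words of all lengths. They define a supercategory $\cD_B$ whose morphism spaces are free of finite rank. Let $\cD_o$ be its specialization at $o$.

\emph{Step 1: the special fiber.} At $o$ we have $h=h'$. So $\cC(fh,gh)$ and $\cC(f,g)$ have the same bubble values, and there is a quotient superfunctor $\pi:\cC(fh,gh)\to\cC(f,g)$. Corollary~\ref{dense}(2), applied to $\cC(f,g)$, gives $\pi(e_\sa)=1$. Thus $\pi:\cD_o\to\cC(f,g)$ is surjective on morphisms. By Corollary~\ref{bound}, it is an isomorphism.

\emph{Step 2: an action of $\cA$ on $\cD_B$.} Let $\up$ and $\dn$ act by adding a strand on the left and truncating. The projector on the new strand is a polynomial in the square of its dot. It commutes with all morphisms on the other strands, so this defines superfunctors.

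The generators $x$ and $c$ commute with this projector. The projector on two adjacent upward strands is a symmetric polynomial in the squares of their dots, so it commutes with $s$. Hence the truncations of $x,c,s$ satisfy all defining relations which involve only these generators. Dots slide along $\cup$ and $\cap$, so the truncated cup and cap satisfy the zigzag relations.

Form the sideways crossing from the truncated generators. On each object, its specialization at $o$ is sent by $\pi$ to the invertible morphism $\sigma$. By Step 1 and Nakayama's lemma, it is invertible over $B$.

It remains to check that a loop carrying one $c$ is zero. The relations already established allow this dotless loop to be pulled across all strands to the right edge. There it is an odd element of $\End_{\cD_B}(1)=B$, so it vanishes.

\emph{Step 3: the cyclotomic relations.} Acting on the unit object gives a superfunctor $\Theta:\cA_B\to\cD_B$. On the truncated $\up$ we have $f(x)h(x)=0$, and $h(x)$ is invertible. So $f(x)=0$ there. The bubbles take values in $B$, and therefore $\Theta$ factors through $\cC_B(f,g')$ for some monic $g'\in B[t]$ of degree $2m$.

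By Theorem~\ref{basis}, the subalgebra generated by $\bar x$ in $\End_{\widetilde\cC}(\dn)$ is
\[
B[t]/(gh')\cong B[t]/(g)\times B[t]/(h').
\]
The idempotent $e_\dn$ selects the first factor. As $g'(\bar x)e_\dn=0$, we obtain $g'=g$.

\emph{Step 4: specialization.} At $o$, the superfunctor $\Theta$ is inverse to $\pi$, by its construction on generators. So $\Theta:\cC_B(f,g)\to\cD_B$ is an isomorphism, again by Nakayama's lemma. Its restriction to words of length at most $T$ and the inverse of that restriction involve finitely many elements of $B$. They are therefore defined on an open neighborhood of $o$, where the asserted identities continue to hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $T=3R$. Impose the following conditions on $(w,w')$:
\begin{itemize}
\item the point is $T$-separated;
\item Proposition~\ref{remove} applies;
\item the forms $\tau_{h'}$ on $Y_k^f$ are nondegenerate for $k\le R$.
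\end{itemize}
Each holds on a nonempty open set, the last by Proposition~\ref{form}. Through \eqref{ww}, they all hold outside the zero set of a nonzero polynomial in $n_1,\dots,n_{2m}$. Define $\Phi=\Psi_M\circ\Theta$. Then $\Phi(\sa)=\sa_JM$, and dots go to dots.

(1) We first show that $\Phi$ is injective on $Y_k^f$ for $k\le R$. Group the first $m$ blocks together, and also the last $m$ blocks. This gives $V=V_+\oplus V_-$ and a maximal parabolic subalgebra $\fp'$ such that
\[
M=\Ind_{\fp'}^\fg(M_+\boxtimes M_-).
\]
Here $M_\pm$ are the parabolic Verma supermodules for the two groups of blocks. There is a surjection
\[
V^{\otimes k}\otimes M\longrightarrow\Ind_{\fp'}^\fg\bigl(M_+\boxtimes(V_-^{\otimes k}\otimes M_-)\bigr).
\]
It intertwines the crossings and the Clifford generators. By Lemma~\ref{filt}, it also intertwines $x_1$.

By the box rule, all colors on $V_-^{\otimes k}\otimes M_-$ lie in $J$. Hence $e_{\up^k}$ acts as the identity on the target. It follows that $\Phi(y)=0$ implies $\Psi_{M_-}(y)=0$ for $y\in Y_k^f$. By Lemma~\ref{cyc}, $\Psi_{M_-}$ factors through $\cC(f,h')$. Proposition~\ref{form} now gives $y=0$.

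For $|\sa|,|\sd|\le R$, the bijections \eqref{bend} can be performed using words of length at most $3R$. By Proposition~\ref{remove}, they carry the kernel of $\Phi$ into the kernel of $\Phi$. So $\Phi$ is faithful on $\cC(f,g)_{\le R}$. It is full by Lemma~\ref{count}, applied with $R$ in place of $T$.

(2) Define
\[
\cS=\{N\in\cO^\fp:\ (\sa^*)_JN\text{ has no weight }>\lambda\text{ for all }|\sa|\le R\}.
\]
This is a Serre subcategory, since the superfunctors $(\sa^*)_J$ are exact. By the box rule and Lemma~\ref{nohigher}, it contains every object whose character is a combination of the $\chi_{(\rho,\eta)}$ of size at most $R$. In particular it contains $X$.

For $N\in\cS$ we have $\Hom(\sa_JM,N)\cong\Hom(M,(\sa^*)_JN)$. By Lemma~\ref{top} and the semisimplicity of Clifford supermodules, this is exact in $N$. So $X$ is projective in $\cS$. Objects of $\cS$ have finite length. Hence $\Hom(X,-)$ gives a bijection from the simple quotients of $X$ to the simple $\End(X)$-supermodules, and it kills the other simple objects of $\cS$.

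(3) Let $\sa_\gamma$ be the summand of the superfunctor $\sa$ with colors $\gamma$. Since $\Phi$ preserves dots,
\[
D(\mu)1_{\sa,\gamma}=\Hom(\sa_\gamma M,L(\mu))\cong\Hom(M,(\sa_\gamma)^*L(\mu)),
\]
where $(\sa_\gamma)^*$ is the adjoint superfunctor. By \eqref{EF}, the coefficient of $\xi_\lambda$ in $(\sa_\gamma)^*\xi_\nu$ is $2^kW_{\sa,\gamma}(\nu)$. Lemma~\ref{top} gives the formula. The last assertion is Corollary~\ref{dense}(2).
\end{proof}

\section{Cyclotomic walled Brauer--Clifford superalgebras}
Keep the hypotheses of Theorem~\ref{main}. Let $\nu=(\rho,\eta)$ have size at most $R$. We construct an object $\Delta(\nu)\in\cO^\fp$ with
\[
\ch\Delta(\nu)=2^{n/2}\chi_\nu.
\]
If $\nu$ is typical in each block, this is the usual parabolic Verma supermodule. In general, add an indeterminate $z$ to all entries of $\nu$. The resulting simple $\fl$-supermodule over $\C((z^{1/2}))$ is finite dimensional and typical. Its highest weight space has a Clifford-stable $\C[[z^{1/2}]]$-lattice. By the PBW theorem, this generates a lattice in the whole supermodule. Reduce that lattice at $z=0$ and induce to $\fg$.

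As shown in the proof of Theorem~\ref{main}(2), $\Delta(\nu)$ lies in $\cS$. Define the \emph{standard supermodule}
\[
S(\nu)=\Hom(X,\Delta(\nu)).
\]
Its composition factors do not depend on the lattice. By Lemma~\ref{top} and the box rule,
\begin{equation}\label{std}
\dim S(\nu)1_{\sa,\gamma}=2^{|\sa|}\cdot\#\left\{\begin{array}{c}\text{sequences of box moves from $(\emptyset,\emptyset)$ to $(\rho,\eta)$}\\ \text{with directions $\sa$ and colors $\gamma$}\end{array}\right\}.
\end{equation}

Suppose for a moment that $\alpha,\beta$ are generic. Then $\nu$ is typical for $\fg$, and entries of different blocks have nonintegral differences. By central characters, $\Delta(\nu)$ is simple. The character of $X$ is a sum of characters of the $\Delta(\nu)$, so the $S(\nu)$ are exactly the simple supermodules. Thus \eqref{std} is the specialization of a generic irreducible character, and the multiplicities in $S(\nu)$ are the \emph{decomposition numbers}.

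\begin{Theorem}\label{dec}
Let $f,g$ be any monic even complex polynomials of the same positive degree. Let $r+s\le R$ and $e=1_{\dn^s\up^r}$.
\begin{enumerate}
\item The simple $BC_{r,s}(f,g)$-supermodules are the nonzero $D(\mu)e$, where $L(\mu)$ runs over the composition factors of the $\Delta(\nu)$. They are pairwise non-isomorphic. Their characters, and hence the condition $D(\mu)e\neq0$, are given by Theorem~\ref{main}(3).
\item If $D(\mu)e\ne0$, then
\[
[S(\nu)e:D(\mu)e]=[\Delta(\nu):L(\mu)].
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
We have $BC_{r,s}(f,g)=eA_R(f,g)e$. Every simple quotient of $X$ is a composition factor of some $\Delta(\nu)$, by comparison of characters. Now apply Theorem~\ref{main} and the exact superfunctor $N\mapsto\Hom(X,N)e$.
\end{proof}

For $\kappa\in\C^n$, let $Z_0(\kappa)$ and $L_0(\kappa)$ be the Verma module and the simple module for $\mathfrak{gl}_n$ whose highest weight plus the Weyl vector is $\kappa$. The multiplicities $[Z_0(\kappa):L_0(\mu)]$ are values at $1$ of Kazhdan--Lusztig polynomials for $S_n$.

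\begin{Cor}\label{KL}
Suppose that all $\alpha_i,\beta_i$ lie in $\zeta+\Z$, where $2\zeta\notin\Z$. If $D(\mu)e\neq0$, then
\[
[S(\nu)e:D(\mu)e]=\sum_{w\in W_\fl}\sgn(w)\,[Z_0(w\nu):L_0(\mu)].
\]
\end{Cor}
\begin{proof}
All weights involved have entries in $\zeta+\Z$, and $n$ is even. For such weights, the equivalence of Brundan and Davidson \cite{BD} gives $[Z(\kappa):L(\mu)]=[Z_0(\kappa):L_0(\mu)]$. Since $\ch\Delta(\nu)=\sum_{w\in W_\fl}\sgn(w)\ch Z(w\nu)$, the result follows from Theorem~\ref{dec}.
\end{proof}

\begin{Cor}\label{odd}
Let $f,g$ have odd degree. Every simple $BC_{r,s}(f,g)$-supermodule is one of the supermodules $D(\mu)e$ for $(tf,tg)$. Its character is therefore given by Theorem~\ref{main}(3).
\end{Cor}
\begin{proof}
The pairs $(f,g)$ and $(tf,tg)$ give the same bubble values in \eqref{delta}. So $\cC(f,g)$ is a quotient of $\cC(tf,tg)$, by a superfunctor which preserves dots. Inflate along this quotient and apply Theorem~\ref{dec}.
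\end{proof}

We do not give a combinatorial rule for which labels $\mu$ occur in Corollary~\ref{odd}.

\end{document}
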